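\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Shear-Induced Chaos\\ in the Hopf Normal Form with Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chemnitz and Engel on the large shear, small noise limit of the top Lyapunov exponent for the Hopf normal form with additive white noise. In particular, this exponent is positive under strong shear. The proof applies It\^o's formula to an explicit function which is smooth on the whole plane. It needs no stationary measures on the projective bundle, no cut-off at the origin and no previous result on the limiting linear system, and it yields a rate of convergence.
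\end{abstract}

\section{Introduction}

A positive Lyapunov exponent is the standard signature of chaos in a random dynamical system. It is usually hard to verify, because the exponent is an average over directions of tangent vectors whose distribution is not known.

One source of positive exponents is shear near an attracting limit cycle, as described by Wang and Young \cite{WY} and by Lin and Young \cite{LY}. If the angular velocity depends on the distance from the cycle, then radial displacements turn into phase differences, and the forcing converts these back into radial displacements.

A basic example is the Hopf normal form with additive noise. Identifying $\R^2$ with $\mathbb C$, it reads
\begin{equation}\label{sde:intro}
 \dd Z(t)=\left[(\alpha+\ii\beta)-(a+\ii b)|Z(t)|^2\right]Z(t)\,\dd t+\sigma\,\dd W(t).
\end{equation}
Here $W=W_1+\ii W_2$ is a standard planar Brownian motion, $\alpha,a,\sigma>0$ and $\beta,b\in\R$. The parameter $b$ measures the shear. We write $\lambda(\alpha,\beta,a,b,\sigma)$ for the top Lyapunov exponent.

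DeVille \emph{et al} \cite{DNR} and Doan \emph{et al} \cite{DELR} found parameter regions in which $\lambda<0$. For a simplified model on a cylinder, Engel \emph{et al} \cite{ELR} showed that the exponent changes sign. Their proof rests on a formula of Imkeller and Lederer \cite{IL99,IL01}, which involves the function
\begin{equation}\label{def:Psi}
 \Psi(\zeta):=\frac12\left(\frac{\int_0^\infty s^{1/2}e^{-P(s)/\zeta}\,\dd s}{\int_0^\infty s^{-1/2}e^{-P(s)/\zeta}\,\dd s}-1\right),
 \qquad P(s):=\frac{s^3}{6}-\frac s2,\qquad \zeta>0 .
\end{equation}
We extend it by its limit $\Psi(0):=0$. Chemnitz and Engel \cite{CE} identified the cylinder model as a limit of \eqref{sde:intro}, and so gave the first proof that $\lambda$ can be positive. A second proof of their limit, locally uniform in $b\sigma>0$, is due to Baxendale \cite{Bax}.

\subsection{Main result}

We give a new proof of the main theorem of \cite{CE}, with an error term added.

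\begin{maintheorem}\label{theo:main}
Let $\alpha,a,\sigma\in\Rp$ and $\beta,b\in\R$. As $\epsilon\downarrow0$,
\begin{equation}\label{eq:main}
 \lambda(\alpha,\beta,a,\epsilon^{-1}b,\epsilon\sigma)=2\alpha\,\Psi\left(\frac{b^2\sigma^2}{2\alpha^2a}\right)+O(\epsilon).
\end{equation}
The function $\Psi$ has exactly one zero $C_0$ in $\Rp$. If $b^2\sigma^2>2C_0\alpha^2a$, then $\lambda(\alpha,\beta,a,\epsilon^{-1}b,\epsilon\sigma)>0$ for all sufficiently small $\epsilon>0$.
\end{maintheorem}

Numerically $C_0\approx3.54$, see Remark~\ref{rem:C0}. Our estimate is locally uniform in $b\sigma\neq0$, so it also contains the version in \cite{Bax}.

The idea is to view $Z(t)$ from a frame that turns with the tangent vector. In this frame one sees a planar diffusion $(u,v)$ with polynomial drift and additive noise, and $\lambda$ is the time average of a polynomial $Q(u,v)$. This average does not change if we add $\cL G$ to $Q$, where $\cL$ is the generator. After a normalization, we exhibit a function
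\[
 G(u,v)=p(Bu)+v\,q(Bu),\qquad B=\frac{b}{\epsilon a},
\]
for which $Q+\cL G$ is constant up to an error controlled by the distance from the limit cycle and the size of the noise. Since the law of $|Z(t)|$ is explicit, this proves \eqref{eq:main}.

\subsection{Structure of the paper}

Section~\ref{sec:sign} treats the sign of $\Psi$. Section~\ref{sec:formal} sets up the moving frame and explains formally where $G$ comes from. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}. We first reduce bounds on $\lambda$ to pointwise inequalities (Section~\ref{sec:fk}), then construct $p$ and $q$ (Section~\ref{sec:corrector}), and finally compute $Q+\cL G$ (Section~\ref{sec:conv}). Appendix~\ref{app:frame} contains the change of frame.

\subsection{Relation to other work and outlook}

The proof in \cite{CE} establishes uniqueness and weak convergence of stationary measures for the projective process. It also glues two norms together with a cut-off, because the rescaled polar frame is singular at the origin. The proof in \cite{Bax} starts from the Furstenberg--Khasminskii formula in polar coordinates and adapts the adjoint method of Arnold, Papanicolaou and Wihstutz \cite{APW} to that singular diffusion. Both papers identify the limit by means of the formula of Imkeller and Lederer. Here we use only It\^o calculus, the stationary density of $(Z(t))$ and the Furstenberg--Kesten theorem. The expression \eqref{def:Psi} comes out of the construction of $G$.

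Several of our ingredients are not new. Adding $\cL G$ to the integrand is the adjoint method, so that \cite{Bax} is the work closest to ours. The process $(u,v)$ is the pair of radius and relative angle from \cite{DNR,Bax}, written in Cartesian coordinates. The stretching $u\mapsto Bu$ corresponds to the rescaling in \cite{CE}, which is of the type introduced by Pinsky and Wihstutz \cite{PW}. The Riccati variable and the Gaussian integration in Lemma~\ref{lemm:corrector} are classical for Schr\"odinger operators with white noise potential \cite{FL,Hal}. Our contribution is the choice of a corrector which is affine in $v$. It has no singularity at the origin, and it makes the error computable in closed form.

We do not claim that the rate in \eqref{eq:main} is optimal. Other regimes, including $b\to\infty$ at fixed noise, are treated in \cite{Bax}, and computer-assisted results for concrete parameters can be found in \cite{BE,BCLR}. It would be interesting to know whether a similar corrector can replace the truncation used in \cite{Bax26} for a weakly damped nonlinear oscillator.

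\section{The limiting exponent and the large shear, small noise regime}

We first determine the sign of the right-hand side of \eqref{eq:main}, and then bring the left-hand side into a convenient form.

\subsection{The change of sign of $\Psi$}\label{sec:sign}

The following fact is due to \cite{ELR}. We include a proof to keep the paper self-contained.

\begin{proposition}\label{prop:sign}
There is $C_0\in\Rp$ such that $\Psi<0$ on $(0,C_0)$, $\Psi(C_0)=0$ and $\Psi>0$ on $(C_0,\infty)$.
\end{proposition}

\begin{proof}
Put $n(s):=2s^{-1/2}(1+s)^{-1}$. Then $n'<0$ and $n(s)P'(s)=(s-1)s^{-1/2}$. Hence $\Psi(1/\tau)$ has the same sign as
\[
 N(\tau):=\int_0^\infty n(s)P'(s)e^{-\tau P(s)}\,\dd s=\int_0^\infty|n'(s)|\,I_\tau(s)\,\dd s,
 \qquad I_\tau(s):=\int_0^{P(s)}e^{-\tau y}\,\dd y .
\]
The integration by parts has no boundary terms, since $I_\tau$ is bounded and $I_\tau(s)=O(s)$ as $s\to0$. For either sign of $P(s)\ne0$ we have $\partial_\tau I_\tau(s)=-\int_0^{P(s)}ye^{-\tau y}\,\dd y<0$. So the continuous function $N$ is strictly decreasing. As $\tau\downarrow0$, monotone convergence gives $N(\tau)\to\int_0^\infty|n'|P\,\dd s=+\infty$. As $\tau\uparrow\infty$, it gives $N(\tau)\to-\infty$, because $I_\tau\downarrow-\infty$ on $(0,\sqrt3)$.
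\end{proof}

\begin{remark}\label{rem:C0}
In \cite{CE} the constant $C_0$ is defined as the same zero, namely as the reciprocal of the constant $c_0\approx0.2823$ of \cite{ELR}. This gives $C_0\approx3.54$, in agreement with \cite{Bax}. The value $3.45$ printed in the preprint version of \cite{CE} has two digits transposed. No numerical value enters our proofs.
\end{remark}

\subsection{A moving frame and a formal derivation of the limit}\label{sec:formal}

We recall two standard facts, for which we refer to \cite{DELR} and \cite[Section 3.3]{Arnold}.
\begin{enumerate}
\item[i)] Equation \eqref{sde:intro} has global solutions and a unique, hence ergodic, stationary distribution. Its density is proportional to $\exp\left(-\frac{a}{2\sigma^2}(|z|^2-\frac\alpha a)^2\right)$. We always give $Z(0)$ this distribution, independently of $W$.
\item[ii)] Let $F$ be the drift in \eqref{sde:intro}, and let the real $2\times2$ matrix $\Phi(t)$ solve $\dot\Phi=\mathrm DF(Z(t))\Phi$ with $\Phi(0)=\mathrm{Id}$. Since $\E\|\mathrm DF(Z(0))\|<\infty$, the Furstenberg--Kesten theorem shows that $t^{-1}\log\|\Phi(t)\|$ converges to a constant, almost surely and in $L^1$. This constant is $\lambda(\alpha,\beta,a,b,\sigma)$.
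\end{enumerate}

Replacing $Z(t)$ by $\sqrt{a/\alpha}\,Z(t/(2\alpha))$ turns \eqref{sde:intro} into
\begin{equation}\label{sde:norm}
 \dd Z=m(|Z|^2)Z\,\dd t+\delta\,\dd W,\qquad m(R):=\frac12(1-R)+\frac\ii2\left(\frac\beta\alpha-BR\right),
\end{equation}
with a new Brownian motion $W$ and with
\begin{equation}\label{eq:param}
 B:=\frac ba,\qquad \delta:=\frac\sigma\alpha\sqrt{\frac a2},\qquad \zeta:=B^2\delta^2=\frac{b^2\sigma^2}{2\alpha^2a}.
\end{equation}
From now on $Z$ and $\Phi$ refer to \eqref{sde:norm}. Its top Lyapunov exponent $\lambda_*$ satisfies $\lambda(\alpha,\beta,a,b,\sigma)=2\alpha\lambda_*$. The substitution $(b,\sigma)\mapsto(\epsilon^{-1}b,\epsilon\sigma)$ fixes $\zeta$ and multiplies $\delta$ by $\epsilon$. Thus we have to show that $\lambda_*=\Psi(\zeta)+O(\delta)$ for fixed $\zeta$.

By i), the random variable $R_0:=|Z(0)|^2$ has the law $\mathcal N(1,2\delta^2)$ conditioned to be positive. The conditioning event has probability at least $\frac12$. Hence $R_0$ has moments of all orders, and
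\begin{equation}\label{eq:moment}
 \E(1-R_0)^2\le4\delta^2 .
\end{equation}

Let $Y(0)$ be uniformly distributed on the unit circle and independent of $(Z(0),W)$, and put $Y(t):=\Phi(t)Y(0)$. This vector never vanishes, so we can define
\[
 U(t)=u(t)+\ii v(t):=Z(t)\,\frac{\overline{Y(t)}}{|Y(t)|}.
\]
Thus $u$ and $v$ are the components of $Z$ parallel and perpendicular to $Y$. Throughout, we abbreviate $R:=u^2+v^2$.

\begin{proposition}\label{prop:frame}
There is a standard planar Brownian motion $(\tilde W_1,\tilde W_2)$ such that
\begin{equation}\label{sde:uv}
\begin{cases}
\begin{aligned}
 \dd u&=\left[\tfrac12(1-R)u-uv(v+Bu)\right]\dd t+\delta\,\dd\tilde W_1,\\
 \dd v&=\left[\tfrac12(1-R)v+u^2(v+Bu)\right]\dd t+\delta\,\dd\tilde W_2 .
\end{aligned}
\end{cases}
\end{equation}
Moreover, $\frac{\dd}{\dd t}\log|Y(t)|=Q(U(t))$, where
\begin{equation}\label{def:Q}
 Q(u,v):=\tfrac12(1-R)-u^2+Buv .
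\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:frame}.
\end{proof}

The rest of this subsection is motivation and is not used in the proof. For small $\delta$, the vector $Y$ is almost tangent to the limit cycle most of the time, so that $u\approx0$ and $v\approx\pm1$. Near $v=1$, the variable $x=Bu$ formally satisfies
\[
 \dd x=-(x+x^2)\,\dd t\pm\sqrt\zeta\,\dd\tilde W_1,\qquad Q\approx x .
\]
This is the Riccati equation of the cylinder model in \cite{ELR}. For this process, a corrector which turns $Q$ into a constant $\gamma$ is a solution $h$ of
\begin{equation}\label{eq:poisson}
 x+\frac\zeta2h''-(x+x^2)h'=\gamma .
\end{equation}
Near $v=-1$ the same holds with $x$ replaced by $-x$. The simplest way to join the two correctors is linear interpolation in $v$:
\[
 G=\frac{1+v}2\,h(x)+\frac{1-v}2\,h(-x)=p(x)+v\,q(x),
\]
where $p$ and $q$ are the even and odd parts of $h$. When the Riccati equation blows up, $U$ makes a fast half-turn from one of the points $(0,\pm1)$ to the other. The two correctors should agree during this turn, that is, $q(x)\to0$ as $|x|\to\infty$. This condition selects $\gamma=\Psi(\zeta)$.

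\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $\cL$ be the generator of \eqref{sde:uv}, that is,
\begin{equation}\label{def:L}
 \cL=\frac{\delta^2}2\left(\partial_u^2+\partial_v^2\right)+\left[\tfrac12(1-R)-v(v+Bu)\right]u\,\partial_u+\left[\tfrac12(1-R)v+u^2(v+Bu)\right]\partial_v .
\end{equation}
We fix a compact set $\cK\subset\Rp$. The notation $\lesssim$, and the $O(\cdot)$ in Section~\ref{sec:corrector}, hide constants which depend only on $\cK$.

\subsection{Bounds of Furstenberg--Khasminskii type}\label{sec:fk}

\begin{lemma}\label{lemm:fk}
Let $G\in C^2(\R^2)$ and $f\in C([0,\infty))$. Suppose that $f$, $G$ and the first two derivatives of $G$ grow at most polynomially. If $Q+\cL G\le f(R)$ on $\R^2$, then $\lambda_*\le\E f(R_0)$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $y_t$ be a unit right singular vector of $\Phi(t)$ for its largest singular value. Then
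\[
 \|\Phi(t)\|\,|\langle y_t,Y(0)\rangle|\le|Y(t)|\le\|\Phi(t)\| .
\]
Since $Y(0)$ is uniform and independent of $\Phi(t)$, the expectation of $\log|\langle y_t,Y(0)\rangle|$ equals $\frac1{2\pi}\int_0^{2\pi}\log|\cos\theta|\,\dd\theta=-\log2$. By ii), it follows that $t^{-1}\E\log|Y(t)|\to\lambda_*$.

For every $t$, the variable $|U(t)|^2=|Z(t)|^2$ has the law of $R_0$. Hence $\E\,G(U(t))$ is bounded in $t$, and the stochastic integral in It\^o's formula for $G(U(t))$ is a martingale. Proposition~\ref{prop:frame} therefore gives
\[
 \E\log|Y(t)|+\E\,G(U(t))-\E\,G(U(0))=\int_0^t\E\,(Q+\cL G)(U(s))\,\dd s\le t\,\E f(R_0).
\]
Divide by $t$ and let $t\to\infty$. The reversed inequality is proved in the same way.
\end{proof}

\subsection{The corrector for the limiting process}\label{sec:corrector}

\begin{lemma}\label{lemm:corrector}
Let $\zeta\in\cK$ and $\gamma:=\Psi(\zeta)$. There are smooth functions $p,q:\R\to\R$ such that
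\begin{equation}\label{eq:pq}
 \frac\zeta2p''=\gamma+xp'+x^2q',\qquad \frac\zeta2q''=-x+xq'+x^2p',
\end{equation}
and
\begin{equation}\label{eq:pqbound}
 |xp'-1|+|q+xq'|+|q'|\lesssim\frac1{1+x^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 V(x):=\frac2\zeta\left(\frac{x^2}2+\frac{x^3}3\right),\qquad
 g(x):=\frac2\zeta\int_x^\infty(y-\gamma)\,e^{V(x)-V(y)}\,\dd y .
\]
Then $g'-V'g=-\frac2\zeta(x-\gamma)$, so $h(x):=\int_0^xg(y)\,\dd y$ solves \eqref{eq:poisson}. Let $p$ and $q$ be the even and odd parts of $h$. The even and odd parts of \eqref{eq:poisson} are the two equations \eqref{eq:pq}. Since $g$ is jointly continuous in $(x,\zeta)$, it remains to prove \eqref{eq:pqbound} for large $|x|$.

\medskip\noindent\textit{Step 1: With $c:=1+\gamma$, we have $g(x)=x^{-1}-cx^{-2}+O(|x|^{-3})$ as $|x|\to\infty$.}
Let $k(x):=g(x)-x^{-1}+cx^{-2}$ and $w(x):=|x|^{-3}e^{-V(x)}$. Differentiation gives
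\[
 \left(ke^{-V}\right)'=\left(-\frac{2c}{\zeta x}+\frac1{x^2}-\frac{2c}{x^3}\right)e^{-V},
 \qquad -w'=\left(V'+\frac3x\right)w .
\]
Choose $L\ge1$, depending only on $\cK$, such that $V'+3/x\ge x^2/\zeta$ for $|x|\ge L$. Then
\[
 \left|\left(ke^{-V}\right)'\right|\lesssim|x|^{-1}e^{-V}\lesssim-w'\qquad\text{for }|x|\ge L .
\]
For $x\ge L$, integrate over $[x,\infty)$. Both $ke^{-V}$ and $w$ tend to zero at $+\infty$, so $|k(x)|e^{-V(x)}\lesssim w(x)$. For $x\le-L$, integrate over $[x,-L]$. Since $|k(-L)|e^{-V(-L)}\lesssim w(-L)\le w(x)$, we get the same bound. Thus $|k(x)|\lesssim|x|^{-3}$ for $|x|\ge L$.

\medskip\noindent\textit{Step 2: We have $q(T)\to0$ as $T\to\infty$.}
In the definition of $g$ write $y=x+s$, and set $\eta:=x+\frac{s+1}2$. Completing the square gives
\[
 V(x+s)-V(x)=\frac{2s\eta^2+P(s)}\zeta,\qquad y-\gamma=\eta+\left(\frac{s-1}2-\gamma\right).
\]
By Fubini's theorem,
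\[
 q(T)=\frac12\int_{-T}^Tg(x)\,\dd x
 =\frac1\zeta\int_0^\infty e^{-P(s)/\zeta}\int_{-T+\frac{s+1}2}^{T+\frac{s+1}2}\left[\eta+\left(\frac{s-1}2-\gamma\right)\right]e^{-2s\eta^2/\zeta}\,\dd\eta\,\dd s .
\]
The function $\eta e^{-2s\eta^2/\zeta}$ is odd, so its inner integral equals its integral over $[T-\frac{s+1}2,T+\frac{s+1}2]$. This is at most $(s+1)\sqrt{\zeta/s}$ in absolute value, and it tends to zero for each $s>0$. The inner integral of $e^{-2s\eta^2/\zeta}$ increases to $\sqrt{\pi\zeta/(2s)}$. By dominated convergence,
\[
 \lim_{T\to\infty}q(T)=\sqrt{\frac\pi{2\zeta}}\int_0^\infty\left(\frac{s-1}2-\gamma\right)s^{-1/2}e^{-P(s)/\zeta}\,\dd s .
\]
This is zero by the definition \eqref{def:Psi} of $\gamma=\Psi(\zeta)$.

\medskip\noindent\textit{Step 3: Conclusion.}
By Step 1,
\[
 p'(x)=\frac{g(x)-g(-x)}2=\frac1x+O(|x|^{-3}),\qquad q'(x)=\frac{g(x)+g(-x)}2=-\frac c{x^2}+O(|x|^{-3}).
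\]
By Step 2, the odd function $q$ vanishes at $\pm\infty$. Integrating $q'$ from infinity gives $q(x)=c/x+O(x^{-2})$. These three expansions imply \eqref{eq:pqbound}.
\end{proof}

\subsection{Convergence of Lyapunov exponents}\label{sec:conv}

\begin{proposition}\label{prop:estimate}
If $0<\delta\le1$ and $\zeta=B^2\delta^2\in\cK\cup\{0\}$, then $|\lambda_*-\Psi(\zeta)|\lesssim\delta$.
\end{proposition}

\begin{proof}
i) \emph{The case $\zeta\in\cK$.} Take $\gamma,p,q$ from Lemma~\ref{lemm:corrector} and set
\[
 G(u,v):=p(x)+v\,q(x),\qquad x:=Bu .
\]
By \eqref{eq:pq} and \eqref{eq:pqbound}, this function satisfies the growth condition of Lemma~\ref{lemm:fk}. We have
\[
 u\,\partial_uG=x(p'+vq'),\qquad \delta^2\partial_u^2G=\zeta(p''+vq''),\qquad \partial_vG=q,\qquad \partial_v^2G=0 .
\]
Hence \eqref{def:Q} and \eqref{def:L} give
\begin{align*}
 Q+\cL G={}&\tfrac12(1-R)\left[1+x(p'+vq')+vq\right]+u^2\left[(v+x)q-1\right]\\
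 &+\left\{xv+\tfrac\zeta2(p''+vq'')-xv(v+x)(p'+vq')\right\}.
\end{align*}
By \eqref{eq:pq}, the expression in braces equals $\gamma+(1-v^2)\left[xp'+(v+x)xq'\right]$. Inserting $1-v^2=(1-R)+u^2$, we arrive at the exact identity
\begin{equation}\label{eq:identity}
 Q+\cL G=\gamma+(1-R)\,H_1+u^2H_2,
\end{equation}
where
\[
 H_1:=\tfrac12(1+vq)+\tfrac32x(p'+vq')+x^2q',\qquad H_2:=(xp'-1)+(v+x)(q+xq').
\]
By \eqref{eq:pqbound}, the functions $xp'$, $q$, $xq'$ and $x^2q'$ are bounded, and
\[
 |H_1|\lesssim1+|v|,\qquad |H_2|\lesssim\frac{1+|v|}{1+|x|}.
\]
Moreover $u^2/(1+|x|)\le|u|/|B|=\delta|u|/\sqrt\zeta$. So there is a constant $C$, depending only on $\cK$, such that
\[
 |Q+\cL G-\gamma|\le C\left(|1-R|+\delta\right)(1+R)\qquad\text{on }\R^2 .
\]
By \eqref{eq:moment}, the $L^2$-norms of $|1-R_0|+\delta$ and $1+R_0$ are at most $3\delta$ and $4$. Lemma~\ref{lemm:fk} and the Cauchy--Schwarz inequality now yield $|\lambda_*-\gamma|\le12C\delta$.

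\medskip
ii) \emph{The case $\zeta=0$.} Here $B=0$ and $Q=\frac12(1-R)-u^2$. Lemma~\ref{lemm:fk} with $G=0$ gives $\lambda_*\le\frac12\E|1-R_0|\le\delta$. For the lower bound take $G:=\frac32\log(v^2+\delta^2)$, and put $\kappa:=\delta^2/(v^2+\delta^2)\in(0,1]$. Then
\[
 \cL G=3(1-\kappa)\left[\tfrac12(1-R)+u^2\right]+\tfrac32\kappa(2\kappa-1).
\]
Multiplying the last term by $1=u^2+(1-R)+v^2$, we obtain
\[
 Q+\cL G=u^2\left(2-\tfrac92\kappa+3\kappa^2\right)+(1-R)\left(2-3\kappa+3\kappa^2\right)+\tfrac32v^2\kappa(2\kappa-1).
\]
The first quadratic in $\kappa$ has negative discriminant and is therefore positive. The second takes values in $[0,2]$, and $v^2\kappa\le\delta^2$. Hence $Q+\cL G\ge-2|1-R|-\frac32\delta^2$. Lemma~\ref{lemm:fk} and \eqref{eq:moment} give $\lambda_*\ge-4\delta-\frac32\delta^2$.
\end{proof}

\begin{remark}
Part ii) is needed only to include the shear-free case $b=0$ in Theorem~\ref{theo:main}. A sharper expansion for that case is proved in \cite{Bax}.
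\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For the parameters $(\alpha,\beta,a,\epsilon^{-1}b,\epsilon\sigma)$, formula \eqref{eq:param} gives
\[
 \delta=\epsilon\,\frac\sigma\alpha\sqrt{\frac a2},\qquad \zeta=\frac{b^2\sigma^2}{2\alpha^2a}.
\]
Since $\lambda=2\alpha\lambda_*$ and $\zeta$ does not depend on $\epsilon$, Proposition~\ref{prop:estimate} proves \eqref{eq:main}. The remaining assertions follow from \eqref{eq:main} and Proposition~\ref{prop:sign}.
\end{proof}

\appendix
\section{The moving frame}\label{app:frame}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
Write $m=m(|Z|^2)$. The linearization of \eqref{sde:norm} is
\[
 \dot Y=mY-(1+\ii B)\operatorname{Re}(\overline ZY)\,Z .
\]
Let $\nu:=Y/|Y|$. Then $Z=U\nu$, $|Z|^2=R$ and $\operatorname{Re}(\overline ZY)=|Y|u$, so that
\[
 \frac{\dot Y}Y=m-(1+\ii B)\,uU=m-u(u-Bv)-\ii u(v+Bu).
\]
The real part of this identity is $\frac{\dd}{\dd t}\log|Y|=Q(U)$. The imaginary part gives
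\[
 \dot\nu=\ii\left[\operatorname{Im}m-u(v+Bu)\right]\nu .
\]
As $\nu$ is continuously differentiable in $t$, the product rule for $U=Z\overline\nu$ has no It\^o correction, and
\[
 \dd U=\left[\tfrac12(1-R)+\ii u(v+Bu)\right]U\,\dd t+\delta\,\overline\nu\,\dd W .
\]
The process $\nu$ is adapted to the filtration generated by $Z(0)$, $Y(0)$ and $W$, and $|\nu|=1$. By L\'evy's characterization, $\tilde W_1+\ii\tilde W_2:=\int_0^{\,\cdot}\overline\nu\,\dd W$ is a standard planar Brownian motion. Taking real and imaginary parts gives \eqref{sde:uv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
L.~Arnold. \emph{Random Dynamical Systems}. Springer, Berlin, 1998.

\bibitem{APW}
L.~Arnold, G.~Papanicolaou, and V.~Wihstutz. Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications. \emph{SIAM J. Appl. Math.}, 46:427--450, 1986.

\bibitem{Bax}
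P.~H. Baxendale. Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise. \emph{Probab. Theory Related Fields}, pages 375--425, 2025. doi:10.1007/s00440-024-01301-4, arXiv:2312.03962.

\bibitem{Bax26}
P.~H. Baxendale. Instability of a nonlinear oscillator with small friction and small additive noise. arXiv:2606.11389, 2026.

\bibitem{BCLR}
M.~Breden, H.~Chu, J.~S.~W. Lamb, and M.~Rasmussen. Rigorous enclosure of Lyapunov exponents of stochastic flows. arXiv:2411.07064, 2024.

\bibitem{BE}
M.~Breden and M.~Engel. Computer-assisted proof of shear-induced chaos in stochastically perturbed Hopf systems. \emph{Ann. Appl. Probab.}, 33:1052--1094, 2023.

\bibitem{CE}
D.~Chemnitz and M.~Engel. Positive Lyapunov exponent in the Hopf normal form with additive noise. \emph{Comm. Math. Phys.}, 402:1807--1843, 2023. arXiv:2212.06547.

\bibitem{DNR}
R.~E.~L. DeVille, N.~Sri Namachchivaya, and Z.~Rapti. Stability of a stochastic two-dimensional non-Hamiltonian system. \emph{SIAM J. Appl. Math.}, 71:1458--1475, 2011.

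\bibitem{DELR}
T.~S. Doan, M.~Engel, J.~S.~W. Lamb, and M.~Rasmussen. Hopf bifurcation with additive noise. \emph{Nonlinearity}, 31:4567--4601, 2018.

\bibitem{ELR}
M.~Engel, J.~S.~W. Lamb, and M.~Rasmussen. Bifurcation analysis of a stochastically driven limit cycle. \emph{Comm. Math. Phys.}, 365:935--942, 2019.

\bibitem{FL}
H.~L. Frisch and S.~P. Lloyd. Electron levels in a one-dimensional random lattice. \emph{Phys. Rev.}, 120:1175--1189, 1960.

\bibitem{Hal}
B.~I. Halperin. Green's functions for a particle in a one-dimensional random potential. \emph{Phys. Rev.}, 139:A104--A117, 1965.

\bibitem{IL99}
P.~Imkeller and C.~Lederer. An explicit description of the Lyapunov exponents of the noisy damped harmonic oscillator. \emph{Dynam. Stability Systems}, 14:385--405, 1999.

\bibitem{IL01}
P.~Imkeller and C.~Lederer. Some formulas for Lyapunov exponents and rotation numbers in two dimensions and the stability of the harmonic oscillator and the inverted pendulum. \emph{Dyn. Syst.}, 16:29--61, 2001.

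\bibitem{LY}
K.~K. Lin and L.-S. Young. Shear-induced chaos. \emph{Nonlinearity}, 21:899--922, 2008.

\bibitem{PW}
M.~A. Pinsky and V.~Wihstutz. Lyapunov exponents of nilpotent It\^o systems. \emph{Stochastics}, 25:43--57, 1988.

\bibitem{WY}
Q.~Wang and L.-S. Young. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. \emph{Comm. Math. Phys.}, 240:509--529, 2003.

\end{thebibliography}

\end{document}
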